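# Projective functors on parabolic category $\mathcal O$ in the Kac–Moody case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the indecomposable projective functors on the regular dominant integral blocks of parabolic category $\mathcal O$, for every symmetrizable Kac–Moody algebra and every standard parabolic subalgebra. They correspond to the simple modules over certain algebras in Lusztig's asymptotic categories. For the Borel subalgebra this recovers Stroppel's classification. We make the answer explicit in rank two and for affine $\mathfrak{sl}_n$.

## Introduction

Bernstein and Gelfand [BG] showed that the indecomposable projective functors $\theta_x$ on a regular integral block of $\mathcal O$ are indexed by the Weyl group. Frenkel and Malikov [FM] proposed a Kac–Moody analogue, and Stroppel [St2] proved it: evaluation at the dominant Verma module is a bijection from indecomposable projective functors to indecomposable projective modules.

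This fails on a parabolic subcategory. The restriction of $\theta_x$ may vanish or decompose [St1, Examples 3.7], and [St2, Section 1] leaves open both how it decomposes and how the summands are classified. For $\mathfrak{sl}_n$ every restriction is indecomposable or zero. This is due to Stroppel [St1] for maximal parabolics and to Kildetoft and Mazorchuk [KM] in general. We know of no general classification outside finite type $A$. Here we answer both questions for all symmetrizable Kac–Moody algebras.

#### The classification theorem

Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra with Weyl group $(W,S)$, let $\lambda$ be a dominant integral weight, and let $I\subseteq S$ be arbitrary. We write $\mathcal O^I$ for the parabolic subcategory of the block of $\lambda$. Its simple objects are the $L_w=L(w\cdot\lambda)$ with $w$ in
$${}^IW=\{w\in W\mid sw>w\text{ for all }s\in I\}.$$
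A *projective functor* on $\mathcal O^I$ is a direct sum of direct summands of compositions of translations through walls.

For $y,z\in{}^IW$ write $y\to z$ if $y$ and $z$ lie in the same left cell, with Duflo involution $d$, and
$$\operatorname{Ext}^\bullet_{\mathcal O^I}(\theta_dL_y,L_z)\neq0 .$$
Let $\approx$ be the equivalence relation generated by $\to$. Its equivalence classes will be called *classes*.

For a two-sided cell $J$, let $(\mathcal A_J,\star)$ be Lusztig's semisimple monoidal category with simple objects $B_x$, $x\in J$. Put $J^I=J\cap{}^IW$ and
$$G_J=\{u\in J^I\mid u\approx d\text{ for some Duflo involution }d\in J^I\}.$$
Choose an element $y_c$ in each class $c\subseteq J$. Let $A_c$ be the sum of those simple subobjects of the algebra $B_{y_c}\star B_{y_c^{-1}}$ which are indexed by $G_J$. We will see that $A_c$ is a subalgebra. Finally, $\operatorname{Hom}^n(\theta_x,\theta_{x'})$ denotes the natural transformations of degree $n$ between the standard graded lifts of the functors on $\mathcal O^I$.

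**Theorem.**

(a) *We have $\operatorname{Hom}^n(\theta_x,\theta_{x'})=0$ for $n<0$, and also for $n=0$ if $x,x'$ lie in different two-sided cells. For $x,x'\in J$ there is an isomorphism, compatible with composition,*
$$\operatorname{Hom}^0(\theta_x,\theta_{x'})\cong\prod_{c\subseteq J}\operatorname{Hom}_{A_c}(B_{y_c}\star B_x,\;B_{y_c}\star B_{x'}).$$

(b) *The category of left $A_c$-modules in $\mathcal A_J$ is semisimple, and there is a bijection of isomorphism classes*
$$\begin{array}{cc}\{\text{indecomposable projective functors on }\mathcal O^I\}&\theta_{c,N}\\ \updownarrow\ {\scriptstyle 1:1}&\updownarrow\\ \{(c,N)\mid c\text{ a class, }N\text{ a simple }A_c\text{-module}\}&(c,N).\end{array}$$

(c) *Every projective functor is a direct sum of indecomposable ones, with unique multiplicities. For $x\in J$,*
$$\theta_x\cong\bigoplus_{c\subseteq J}\ \bigoplus_N\ \theta_{c,N}^{\oplus[B_{y_c}\star B_x\,:\,N]}.$$

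For $I=\emptyset$ this is the classification of [St2] (Example 4.2). Unlike [St2], we do not describe the natural transformations of positive degree.

#### Explicit cases

For finite $W$ we express the relation $\to$ by Kazhdan–Lusztig polynomials (Proposition 4.3). For arbitrary $W$ we give a combinatorial description of the classes in the left cell of a longest element of a finite parabolic subgroup (Proposition 4.4). This yields complete lists in rank two and for affine $\mathfrak{sl}_n$ with $W_I$ the finite Weyl group. The sum in (c) can be infinite, which does not happen for $I=\emptyset$.

#### Methods and earlier work

The main step is a structure theorem: a degree zero transformation between functors from a cell $J$ can be reconstructed from its values on the simple modules of that same cell. Semisimplicity then comes from the relative Hodge–Riemann relations of Elias and Williamson [EW2].

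For finite $W$ and $I=\emptyset$, linearity results and degree bounds for $\theta_xL_y$ close to those of Section 2 were obtained by Koszul duality in [Ma] and [KMM]. Asymptotic categories were used to study actions of Soergel bimodules in [MMMTZ] and, in the affine case, in [MMV]. The algebra $A_c$ is an internal endomorphism algebra in the sense of Ostrik [Os].

Section 1 collects the results we use. Section 2 proves the structure theorem, Section 3 the classification, and Section 4 treats examples.

## 1. The parabolic situation

### 1.1. Notation and preliminaries

Let $\mathcal B$ be the category of complex Soergel bimodules over the polynomial ring $R$ of a realization of the Cartan matrix. We write $BB'$ for the tensor product and $(1)$ for the grading shift, and put $\operatorname{Hom}^n(B,B')=\operatorname{Hom}(B,B'(n))$. An object is *perverse* if it is a finite sum of the self-dual indecomposables $B_x$. Let $h_{x,y}^z\in\mathbb N[v^{\pm1}]$ be the graded multiplicity of $B_z$ in $B_xB_y$. We use the following results of [So3], [EW1] and [EW2].

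**(S1)** The $B_x$ categorify the Kazhdan–Lusztig basis. The space $\operatorname{Hom}^n(B_x,B_y)$ vanishes unless $n\ge0$ and $n\equiv\ell(x)+\ell(y)\bmod2$. For $n=0$ it has dimension $\delta_{x,y}$.

**(S2)** Every $B$ has a two-sided dual $B^\vee$, and $B_x^\vee=B_{x^{-1}}$. There is a contravariant duality $\mathbb D$ which fixes the $B_x$, reverses shifts and preserves products. The intersection forms, extended to Hermitian forms, define adjoints $f\mapsto f^\dagger$ with $(fB)^\dagger=f^\dagger B$.

**(S3)** Multiplication by a dominant regular element $\rho$ between the factors of $B_yB_x$ satisfies hard Lefschetz on the graded multiplicity space of each $B_z$. The Lefschetz forms are definite on the primitive subspaces. This is [EW2, Theorem 3.3]; Kac–Moody realizations are allowed by [EW2, §2.1].

Write $z\ge_Ly$ if $h^z_{x,y}\ne0$ for some $x$, and define $\ge_R$ similarly. Let $\mathbf a(z)=\max_{x,y}\deg h_{x,y}^z$, and let $\gamma_{x,y}^z$ be the coefficient of $v^{\mathbf a(z)}$ in $h^z_{x,y}$. The function $\mathbf a$ is bounded [CH], so the results of [Lu, Chapters 14, 15, 18] apply.

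**(C1)** If $z\ge_Ly$, then $\mathbf a(z)\ge\mathbf a(y)$, with equality only if $z\sim_Ly$. The same holds on the right. If $z\ge_Ry$ and $z\in{}^IW$, then $y\in{}^IW$. A two-sided cell is stable under inversion, and each of its left cells meets each of its right cells.

**(C2)** We have $\gamma_{x,y}^z=\gamma_{z,y^{-1}}^x=\gamma_{x^{-1},z}^y$. If this number is nonzero, then $x\sim_Ly^{-1}$, $y\sim_Lz$ and $x\sim_Rz$.

**(C3)** Each left cell contains one Duflo involution $d$, and $\gamma_{x,d}^z=\delta_{x,z}$ for $x\sim_Ld$. We have $\operatorname{Hom}^n(B_z,R)=0$ for $n<\mathbf a(z)$. For $n=\mathbf a(z)$ this space is zero unless $z$ is a Duflo involution, in which case it is spanned by a nonzero map $\varepsilon_z$.

### 1.2. The asymptotic category

Let $J$ be a two-sided cell with $\mathbf a$-value $a$. Let $\mathcal A_J$ consist of the finite sums of $B_x$, $x\in J$. Work modulo the morphisms factoring through sums of shifts of objects $B_z$ with $\mathbf a(z)>a$. For $B,C\in\mathcal A_J$, the product $BC$ is then a sum of objects of $\mathcal A_J$ with shifts at most $a$. The part with shift $a$ is a canonical subobject
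$$\iota:(B\star C)(a)\longrightarrow BC .$$
Both $(B\star C)\star C'$ and $B\star(C\star C')$ represent $\operatorname{Hom}(-(2a),BCC')$ on $\mathcal A_J$. This gives Lusztig's associativity constraint. The structure constants of $\star$ are the $\gamma_{x,y}^z$.

The unit is the sum of the $B_d$ over the Duflo involutions in $J$. If this sum is infinite, we use a sufficiently large finite part in each computation. The maps $\varepsilon_d$ induce unit isomorphisms. Indeed, by (C2) and (C3) the counit $B_{x^{-1}}B_x\to R$ factors through $\varepsilon_d$, where $d\sim_Lx$. Hence $B_x\varepsilon_d$ is split surjective and induces an isomorphism $B_x\star B_d\to B_x$. The other side is symmetric.

By [EW2, Theorem 5.2], $\mathcal A_J$ is rigid and pivotal, with duals $B^\vee$.

### 1.3. The category $\mathcal O^I$

Fiebig [F1] constructed translations through walls $\theta_s$ on modules with a Verma flag. They preserve projectives, and we extend them to the block as right exact functors commuting with direct sums.

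By [F2] and [F3] (see also [St2, Section 3]), the finitely generated projectives of the block form a category equivalent to $\mathcal B$ with morphism spaces $\mathbb C\otimes_R\bigoplus_n\operatorname{Hom}^n$. The projective cover of $L_w$ corresponds to $B_w$, and $\theta_s$ corresponds to $B\mapsto BB_s$. The block is the category of modules, that is, of contravariant linear functors, over this category.

Let $\mathcal N$ be the further quotient by the morphisms factoring through sums of $B_u$ with $u\notin{}^IW$. Then $\mathcal O^I$ is the category of $\mathcal N$-modules. The category $\mathcal N$ is graded and has finite dimensional morphism spaces. We denote the image of $B_y$ by $P_y$. Graded simple modules $L_y$ are placed in degree zero.

Each $B\in\mathcal B$ acts on modules by the exact functor $\theta_B:M\mapsto MB$, where $(MB)(P)=M(PB^\vee)$. We have $\theta_x=\theta_{B_x}$. In particular,
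$$\text{the graded multiplicity of }L_u\text{ in }L_yB_x\text{ is }h_{u,x^{-1}}^y.\tag{1}$$
Thus $L_yB_x=0$ if $\mathbf a(x)>\mathbf a(y)$. Natural transformations between these functors are the same as natural transformations between their restrictions to $\mathcal N$. Hence the space of ungraded natural transformations is
$$\operatorname{Hom}(\theta_B,\theta_{B'})=\prod_n\operatorname{Hom}^n(\theta_B,\theta_{B'}).\tag{2}$$
We write $\phi^\vee:\theta_{B'^\vee}\to\theta_{B^\vee}$ for the transformation corresponding to $\phi:\theta_B\to\theta_{B'}$ by adjunction.

**Remark 1.1.** Fiebig's description also applies to a nonintegral regular dominant block outside the critical hyperplanes. If its integral Weyl group has finite rank, then by [EW3] the resulting category with its translation functors depends only on the Cartan matrix of the simple integral roots. Such blocks therefore reduce to the case treated here. For finite $W_I$, the tilting equivalence [So2] transports our results to antidominant blocks, with the functors defined by transport as in [St2].

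## 2. Positivity and the structure theorem

### 2.1. Tilting complexes

Let $\mathcal D$ be the derived category of graded $\mathcal N$-modules. It contains $\mathcal K=K^b(\mathcal N)$. Put
$$E^n(X,Y)=\bigoplus_{i+j=n}\operatorname{Hom}_{\mathcal D}(X,Y(j)[i]).$$

Let $\mathcal K^{\le0}$, respectively $\mathcal K^{\ge0}$, consist of the complexes whose minimal form has as $i$-th term a sum of objects $P_y(j)$ with $j\ge i$, respectively $j\le i$. By (S1) this is a t-structure [EW1, §6.3]. Its heart consists of the *linear* complexes, and its simple objects are the $P_y(-k)[k]$. For linear $X,X'$ we have $E^n(X,X')=0$ if $n<0$, and $E^n(X,L_y)=0$ if $n\ne0$.

**Lemma 2.1.** *There are complexes $T_w\in\mathcal K$, $w\in{}^IW$, such that*

(a) *$T_wB$ is linear for every perverse $B$;*

(b) *$E^n(T_w,T_{w'})=0$ for $n\neq0$;*

(c) *the $T_w$ generate $\mathcal K$ under shifts and cones.*

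*Proof.* Consider the Rouquier complexes $F_s^-=(R(-1)\to B_s)$ and $F_s^+=(B_s\to R(1))$, with $B_s$ in degree zero. For $w\in{}^IW$ choose a reduced expression and put $F_w^\pm=P_eF^\pm_{s_1}\cdots F^\pm_{s_r}$. The duality $\mathbb D$ interchanges $F_w^+$ and $F_w^-$. Both contain $P_w$ once, and otherwise only shifts of $P_u$ with $u<w$.

If $sx>x$, then $B_sB_x$ is perverse, so $F_s^\pm B_x$ is linear. If $sx<x$, then $F_s^\pm B_x\simeq B_x(\mp1)$. Induction in $K^b(\mathcal B)$, followed by passage to $\mathcal N$, gives
$$F_w^-B_x\in\mathcal K^{\le0},\qquad F_w^+B_x\in\mathcal K^{\ge0}.\tag{3}$$

We claim that $F_w^-$ resolves the parabolic Verma module $\Delta^I(w)$, the largest quotient in $\mathcal O^I$ of the Verma module $\Delta(w)$. This holds for $w=e$. Let $w<ws$ lie in ${}^IW$.

The map $\Delta(w)\to\theta_s\Delta(w)$ induced by $R(-1)\to B_s$ is nonzero, because it becomes split injective after applying $\theta_s$. So it is the inclusion in the Verma flag, and its cokernel is $\Delta(ws)$. Taking the largest quotient in $\mathcal O^I$ is right exact and commutes with $\mathcal B$. We get an exact sequence
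$$\Delta^I(w)\to\theta_s\Delta^I(w)\to\Delta^I(ws)\to0.$$
The Weyl–Kac formula for the Levi subalgebra gives
$$\operatorname{ch}\Delta^I(w)=\sum_{u\in W_I}(-1)^{\ell(u)}\operatorname{ch}\Delta(uw).$$
Hence the character of the middle term is the sum of the outer ones, and the first map is injective. The claim follows by induction.

As a resolution of a module generated in degree zero, $F_w^-$ lies in $\mathcal K^{\ge0}$. By (3) and duality, both $F_w^\pm$ are linear. Moreover, $E^\bullet(P_u,F_w^-)$ and $E^\bullet(F_w^+,P_u)$ vanish unless $u\ge w$, and are one-dimensional for $u=w$. Thus $E^\bullet(F_u^+,F_w^-)$ is zero for $u\ne w$, and is $\mathbb C$ in bidegree $(0,0)$ for $u=w$.

On each finite Bruhat ideal, the heart is therefore a graded highest weight category with standard objects $F_w^+$ and costandard objects $F_w^-$ [BGS, §3.2]. Let $T_w$ be its indecomposable tilting objects [Ri]. They have both a standard and a costandard filtration. This gives (b) and, by (3), also (a). Triangularity gives (c). ∎

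**Lemma 2.2.** *Let $B,B'$ be perverse and $y,z\in{}^IW$.*

(a) *We have $\operatorname{Hom}^n(\theta_B,\theta_{B'})=0$ for $n<0$. Evaluation identifies $\operatorname{Hom}^0(\theta_B,\theta_{B'})$ with the families of morphisms $T_wB\to T_wB'$ in $\mathcal K$ which commute with all elements of the spaces $E^0(T_w,T_{w'})$.*

(b) *We have $E^n(L_yB,L_zB')=0$ for $n<0$. A morphism $L_yB\to L_zB'$ is zero if it induces zero on every $E^0(T_w,-)$.*

*Proof.* Let $\mathcal C$ be the dg category of bounded complexes over $\mathcal N$. Its morphism complexes have a cohomological degree $i$ and an internal degree $j$. Call $i+j$ the total degree.

For a graded dg bimodule $\mathcal Y$ over $\mathcal C$ and a full subcategory $\mathcal X$, let $HH(\mathcal X,\mathcal Y)$ be the Hochschild cohomology. This is the Ext space from the diagonal $\mathcal X$-bimodule to the restriction of $\mathcal Y$. If $\mathcal X$ generates $\mathcal K$, restriction is an equivalence of derived categories of bimodules [Ke]. Then $HH(\mathcal C,\mathcal Y)\to HH(\mathcal X,\mathcal Y)$ is an isomorphism. With $\mathcal T=\{T_w\}$ we obtain
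$$HH(\mathcal N,\mathcal Y)\cong HH(\mathcal T,\mathcal Y).$$

Suppose that the cohomology of $\mathcal Y$ on $\mathcal T$ lies in total degrees $\ge0$. Filter the Hochschild complex of $\mathcal T$ by the number $p$ of arguments. This filtration is complete. By Lemma 2.1(b), the cohomology of its $p$-th piece lies in total degrees $\ge p$. So $HH(\mathcal T,\mathcal Y)$ vanishes in negative total degree. In total degree zero it consists of the families of classes in $\mathcal Y(T_w,T_w)$ commuting with all $E^0(T_w,T_{w'})$.

For (a), take $\mathcal Y(X,X')=\mathcal C(XB,X'B')$. The assumption holds by Lemma 2.1(a). The part of $HH(\mathcal N,\mathcal Y)$ of bidegree $(0,n)$ is $\operatorname{Hom}^n(\theta_B,\theta_{B'})$.

For (b), put $M=L_yB$ and $M'=L_zB'$. Evaluate modules termwise on complexes, and take $\mathcal Y(X,X')=\operatorname{Hom}_{\mathbb C}(M(X'),M'(X))$. The assumption holds because $E^n(T_w,L_yB)=E^n(T_wB^\vee,L_y)$ vanishes for $n\ne0$, and likewise for $M'$. The bar resolution gives $HH(\mathcal N,\mathcal Y)=E^\bullet(M,M')$.

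In both cases a natural transformation on $\mathcal N$ extends termwise to a Hochschild cocycle on $\mathcal C$. So the isomorphism above is given by evaluation on the $T_w$. ∎

### 2.2. Bounds from the $\mathbf a$-function

**Lemma 2.3.** *Let $\Phi$ assign graded vector spaces to the objects of $\mathcal B$, additively and with $\Phi^n(B(1))=\Phi^{n+1}(B)$. Suppose that every $\Phi(B_xB_y)$ lies in degrees $\ge0$. Then $\Phi(B_z)$ lies in degrees $\ge\mathbf a(z)$, and*
$$\Phi^0(B_xB_y)\cong\bigoplus_z\Phi^{\mathbf a(z)}(B_z)^{\oplus\gamma_{x,y}^z}.$$

*Proof.* The object $B_z(\mathbf a(z))$ is a summand of some product $B_xB_y$, and no higher shift of $B_z$ is. ∎

**Corollary 2.4.**

(a) *$\operatorname{Hom}^0(\theta_x,\theta_{x'})=0$ unless $x\sim_Lx'$.*

(b) *The head and socle of the linear complex $T_wB_x$ involve only $P_z$ with $z\sim_Lx$.*

(c) *$E^n(L_yB_x,L_z)=0$ for $n<\mathbf a(x)$.*

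*Proof.* Apply Lemma 2.3 and (C2) to the following choices of $\Phi(B)$:

- for (a), $\operatorname{Hom}^\bullet(\mathrm{Id},\theta_B)$;
- for (b), $E^\bullet(T_w,P_eB)$ and $E^\bullet(P_eB^\vee,T_w)$;
- for (c), $E^\bullet(L_y,L_zB)$.

In each case the hypothesis follows by adjunction from Lemma 2.1(a) or Lemma 2.2. For instance, the first choice for (b) gives $\Phi(B_zB_{x^{-1}})=E^\bullet(T_wB_x,P_z)$. ∎

From now until the end of Section 3.2, we fix a two-sided cell $J$ with $\mathbf a$-value $a$ and write $\mathcal A=\mathcal A_J$.

**Proposition 2.5.** *Let $y\in J^I$ and $x\in J$.*

(a) *We have $E^n(L_yB_x,L_z)=0$ for all $z$ and all $n\ne a$. Thus $L_yB_x$ is generated in degree $-a$ and has a linear projective resolution. Its head contains $L_u$ with multiplicity $\gamma_{y,x}^u$.*

(b) *Passing to heads is bijective on degree zero homomorphisms between modules of this form.*

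*Proof.* By (1) and (C2), $L_yB_x$ lies in degrees $\ge-a$, and $L_u$ occurs $\gamma_{y,x}^u$ times in degree $-a$. The $i$-th term of its minimal projective resolution is therefore generated in degrees $\ge i-a$. This gives the vanishing for $n>a$. Corollary 2.4(c) gives it for $n<a$.

By (a), passing to heads is injective. Lemma 2.3 for $\Phi(B)=\operatorname{Hom}^\bullet(L_y,L_{y'}B)$, together with (a) and (C2), gives
$$\dim\operatorname{Hom}^0(L_yB_x,L_{y'}B_{x'})=\sum_z\gamma_{x',x^{-1}}^z\gamma_{y',z}^y=\sum_u\gamma_{y',x'}^u\gamma_{y,x}^u .$$
The last equality uses associativity of $\star$. The right hand side is the dimension of the space of maps between the heads. ∎

### 2.3. The structure theorem

**Theorem 2.6.** *Let $C,C'\in\mathcal A$. Evaluation identifies $\operatorname{Hom}^0(\theta_C,\theta_{C'})$ with the space of families of degree zero maps $\psi_y:L_yC\to L_yC'$, $y\in J^I$, such that*
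$$(\xi C')\circ\psi_y=\psi_z\circ(\xi C)\qquad\text{for all }y,z\in J^I\text{ and }\xi\in E^0(L_y,L_z).$$

*Proof.* A natural transformation extends to $\mathcal D$, so its values satisfy these equations.

For a linear complex $X$ put $V_y(X)=E^0(X,L_y)$, the dual of the multiplicity space of $P_y$ in $X$. These spaces form a graded representation $V(X)$ of the quiver with vertex set ${}^IW$ and arrow spaces
$$\operatorname{Ext}^1(L_y,L_z(-1))=\operatorname{Hom}^1(P_z,P_y)^*.$$
The arrows act by the transposed differential. By (S1) there are no nonzero homotopies between linear complexes. Hence the contravariant functor $V$ is fully faithful, and subrepresentations of $V(X)$ correspond to linear quotient complexes of $X$.

Take a family $(\psi_y)$, and put $X=T_wC^\vee$ and $X'=T_wC'^\vee$. Since $V_y(X)=E^0(T_w,L_yC)$, we obtain maps $f:V_y(X)\to V_y(X')$ for $y\in J^I$. They commute with every path whose two ends lie in $J^I$.

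By Corollary 2.4(b), $V(X)$ is generated by its components at $J^I$, and no nonzero subrepresentation of $V(X')$ vanishes on $J^I$. So $f$ extends uniquely to a morphism $V(X)\to V(X')$ by
$$\sum p_iv_i\longmapsto\sum p_if(v_i),$$
where the $p_i$ are paths and the $v_i$ lie at vertices in $J^I$. To see that this is well defined, suppose that $\sum p_iv_i=0$. Then every path ending in $J^I$ kills $\sum p_if(v_i)$, so this vector is zero.

We obtain morphisms $T_wC'^\vee\to T_wC^\vee$. By uniqueness they commute with all $E^0(T_w,T_{w'})$. By Lemma 2.2(a), they are the values of $\phi^\vee$ for a unique $\phi\in\operatorname{Hom}^0(\theta_C,\theta_{C'})$. The maps $\phi_{L_y}$ and $\psi_y$ agree on every $E^0(T_w,-)$, so they are equal by Lemma 2.2(b). Finally, any transformation with values $\psi_y$ induces the same maps $f$, and hence equals $\phi$. ∎

## 3. The classification

### 3.1. Natural transformations and the asymptotic category

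Let $\mathcal M\subseteq\mathcal A$ consist of the sums of $B_y$ with $y\in J^I$. It is a right $\mathcal A$-module category. Let $\mathcal E$ be the category whose objects are the finite sums of modules $L_yB$, with $y\in J^I$ and $B\in\mathcal A$, and whose morphism spaces are $E^0$.

**Lemma 3.1.** *The category $\mathcal E$ is a right $\mathcal A$-module category, with $(L_yB)\star C=L_y(B\star C)$. The assignment $B\mapsto\bigoplus_dL_dB$, where $d$ runs through the Duflo involutions in $J^I$, is a module functor $\mathcal M\to\mathcal E$. It is an equivalence onto the subcategory with all objects and only module homomorphisms as morphisms. Under this identification, $\mathcal E(B_y,B_z)\neq0$ if and only if $y\to z$.*

*Proof.* The objects $X\in\mathcal E$ are killed by all $B_z$ with $\mathbf a(z)>a$. Thus $XC$ is a sum of objects of $\mathcal E$ with shifts at most $a$, and $\iota$ picks out the part with shift $a$. By Lemma 2.2(b), it induces isomorphisms
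$$E^0(X',X\star C)\cong E^0(X'(a),XC)\qquad(X'\in\mathcal E).$$
This makes $\star$ a bifunctor. Both $(X\star C)\star C'$ and $X\star(C\star C')$ represent $E^0(-(2a),XCC')$. This gives an associativity constraint compatible with that of $\mathcal A$, and the same description with one more factor gives the pentagon identity. The maps $X\varepsilon_d$ show that the unit acts by a functor isomorphic to the identity.

By (1), $L_dB_y=0$ unless $d\sim_Ry$, and in that case its head is $L_y$. The assertion about $\mathcal M$ now follows from Proposition 2.5. That proposition also shows that $B_y$ corresponds to $L_yB_d$, where now $d\sim_Ly$. By Lemma 2.3, $\mathcal E(B_y,B_z)$ is zero unless $y\sim_Lz$, and is then $E^a(L_yB_d,L_z)$. By Proposition 2.5(a), this accounts for all extensions from $\theta_dL_y$ to $L_z$. ∎

We regard $\mathcal E$ as having the same objects as $\mathcal M$. Call $u\in J^I$ *elementary* if $u\to d$ for a Duflo involution $d\in J^I$. Then $u^{-1}\sim_Rd$, so $u^{-1}\in J^I$ as well. Let $\mathcal G\subseteq\mathcal A$ consist of the sums of $B_u$ with $u\in G_J$.

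**Lemma 3.2.**

(a) *Every morphism $m\to m'$ in $\mathcal E$ is a sum of composites*
$$m\xrightarrow{\ f\ }B_u\star m'\xrightarrow{\ \xi\star m'\ }B_d\star m'\hookrightarrow m',$$
*where $f$ lies in $\mathcal M$, $u$ is elementary and $\xi\in\mathcal E(B_u,B_d)$. Such a composite is nonzero if $f$ and $\xi$ are nonzero.*

(b) *The category $\mathcal G$ is the closure of the elementary $B_u$ under $\star$, duals, sums and summands. Moreover, $y\approx z$ if and only if $B_y$ is a summand of $Z\star B_z$ for some $Z\in\mathcal G$.*

*Proof.* We have $m'=\bigoplus_dB_d\star m'$. Rigidity of $\mathcal A$ gives
$$\mathcal E(m,X\star m')\cong\mathcal E(m\star m'^\vee,X),$$
naturally in $X\in\mathcal E$. Decomposing $m\star m'^\vee$ into simple objects proves the first assertion of (a). A nonzero $f$ corresponds to a split epimorphism $m\star m'^\vee\to B_u$, which proves the second.

By (a), $y\to z$ if and only if $B_y$ is a summand of $B_u\star B_z$ for an elementary $u$. Equivalently, $B_z$ is a summand of $B_u^\vee\star B_y$. So the stated description of $\approx$ holds with $\mathcal G$ replaced by the closure of the elementary objects. Taking $z$ to be a Duflo involution shows that this closure is $\mathcal G$. ∎

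In particular, $A_c$ is a subalgebra of $B_{y_c}\star B_{y_c}^\vee$, and so it acts on $B_{y_c}$. By adjunction we also have
$$\operatorname{Hom}(Z,Z'\star B_u)=0\qquad\text{for }Z,Z'\in\mathcal G\text{ and }u\notin G_J.\tag{4}$$

**Theorem 3.3.** *For $C,C'\in\mathcal A$ there is an isomorphism, compatible with composition,*
$$\operatorname{Hom}^0(\theta_C,\theta_{C'})\cong\prod_{c\subseteq J}\operatorname{Hom}_{A_c}(B_{y_c}\star C,\,B_{y_c}\star C').$$

*Proof.* *Step 1: passage to $\mathcal E$.* A transformation $\phi$ of degree zero induces maps $\bar\phi_X:X\star C\to X\star C'$, natural in $X\in\mathcal E$.

Conversely, let $\psi:-\star C\to-\star C'$ be natural on $\mathcal E$. For a sufficiently large part $U$ of the unit, the maps $\varepsilon_d$ identify $(L_yU)\star C$ with $L_yC$. They identify $(\xi U)\star C$ with $\xi C$ for $\xi\in E^0(L_y,L_z)$. So the maps $\psi_{L_yU}$ form a family as in Theorem 2.6. This family determines $\psi$, because every object of $\mathcal E$ is a sum of objects $L_yU$.

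For $\psi=\bar\phi$ the family is $(\phi_{L_y})$, by naturality of $\phi$ with respect to $L_y\varepsilon_d$. Theorem 2.6 now shows that $\phi\mapsto\bar\phi$ is a bijection onto the natural transformations on $\mathcal E$.

*Step 2: passage to $\mathcal G$.* Let $\psi:-\star C\to-\star C'$ be natural on $\mathcal M$. We claim that it is natural on $\mathcal E$ if and only if
$$\psi_{Z\star m}=Z\star\psi_m\qquad\text{for all }m\in\mathcal M\tag{5}$$
and all $Z\in\mathcal G$.

Equation (5) is automatic for $Z=B_d$. Let $0\ne\xi\in\mathcal E(B_u,B_d)$. Since $\psi_m$ is a morphism of $\mathcal A$, bifunctoriality gives
$$\psi_{B_d\star m}\circ(\xi\star m\star C)=(\xi\star m\star C')\circ(B_u\star\psi_m).$$
So $\psi$ commutes with $\xi\star m$ if and only if
$$(\xi\star m\star C')\circ(\psi_{B_u\star m}-B_u\star\psi_m)=0.$$
By Lemma 3.2(a), naturality on $\mathcal E$ is therefore equivalent to (5) for all elementary $Z=B_u$.

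The objects of $\mathcal G$ satisfying (5) are closed under sums, summands and $\star$. They are also closed under duals. Indeed, suppose that (5) holds for $Z$. By naturality of $\psi$ with respect to $\mathrm{ev}\star m$, both $\psi_{Z^\vee\star m}$ and $Z^\vee\star\psi_m$ correspond by adjunction to
$$\psi_m\circ(\mathrm{ev}\star m\star C):Z\star Z^\vee\star m\star C\longrightarrow m\star C'.$$
The claim follows from Lemma 3.2(b).

*Step 3: passage to $A_c$.* By Lemma 3.2(b), the left $\mathcal G$-module category $\mathcal M$ is the direct sum of the subcategories $\mathcal M_c$ spanned by the classes. Put $y=y_c$. Every object of $\mathcal M_c$ is a summand of some $Z\star B_y$ with $Z\in\mathcal G$. Hence a transformation on $\mathcal M_c$ satisfying (5) is determined by $f=\psi_{B_y}$. Naturality with respect to the action map $A_c\star B_y\to B_y$ says that $f$ is $A_c$-linear.

Conversely, let $f$ be $A_c$-linear and put $\psi_{Z\star B_y}=Z\star f$. By (4),
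$$\operatorname{Hom}(Z\star B_y,Z'\star B_y)=\operatorname{Hom}(Z,Z'\star A_c).$$
So every morphism $Z\star B_y\to Z'\star B_y$ is induced by a morphism of $\mathcal G$ followed by the action map. Thus $\psi$ is natural. It extends uniquely to summands and satisfies (5). ∎

### 3.2. Semisimplicity

**Proposition 3.4.** *The category of $A_c$-modules in $\mathcal A$ is semisimple. Each simple module is a summand of $B_{y_c}\star B_x$ for some $x\in J$.*

*Proof.* We first show that the finite dimensional algebra $\operatorname{End}_{A_c}(B_{y_c}\star C)$ is semisimple for every $C\in\mathcal A$. By Theorem 3.3 it is a direct factor of $\operatorname{Hom}^0(\theta_C,\theta_C)$. Its radical is spanned by transformations $\phi:\theta_x\to\theta_{x'}$, where $B_x$ and $B_{x'}$ are summands of $C$. Fix such a $\phi$ in the radical.

Taking adjoints preserves the ideal defining $\mathcal N$. By (S2), the maps $(\phi_{P_y})^\dagger$ form a natural transformation $\phi^\dagger:\theta_{x'}\to\theta_x$ of degree zero. The product $\phi^\dagger\phi$ lies in the radical, so it is nilpotent.

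Let $y,z\in{}^IW$. The transformations $\phi$ and $\phi^\dagger$ induce maps between the multiplicity spaces of $B_z$ in $B_yB_x$ and in $B_yB_{x'}$. These maps commute with the Lefschetz operators, by naturality with respect to right multiplication by $\rho$ on $P_y$. So they preserve the primitive subspaces, and are adjoint for the Lefschetz forms there.

These forms are definite by (S3). On each primitive subspace, $\phi^\dagger\phi$ is self-adjoint and nilpotent, hence zero. Definiteness then forces $\phi$ to vanish there. By hard Lefschetz, $\phi$ vanishes on all the multiplicity spaces. This says that $\phi^\vee$ vanishes on every $L_z$. By Theorem 2.6, $\phi=0$.

It follows that the summands of the modules $B_{y_c}\star C$ form a semisimple category $\mathcal S$. By (4), $A_c$ is a summand of $B_{y_c}\star B_{y_c}^\vee$ as a left $A_c$-module. So all free modules $A_c\star C$ lie in $\mathcal S$. Every module is the cokernel of a map between free modules. Since morphisms in $\mathcal S$ split, every module lies in $\mathcal S$. ∎

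### 3.3. The classification of projective functors

*Proof of the Theorem.* Part (a) follows from Lemma 2.2(a), Corollary 2.4(a) and Theorem 3.3.

Let $N$ be a simple $A_c$-module. By Proposition 3.4, it is the image of an idempotent endomorphism of some $B_{y_c}\star B_x$. Extend this idempotent by zero on the other classes, and let $\theta_{c,N}$ be the corresponding summand of $\theta_x$.

By part (a), $\theta_{c,N}$ depends only on $(c,N)$ up to isomorphism. Transformations between these functors have nonnegative degree. In degree zero there are only scalars, and only between functors with the same label. By (2), the $\theta_{c,N}$ have local endomorphism rings and are pairwise nonisomorphic as ungraded functors.

Let $C$ be perverse. The ring $\operatorname{Hom}^0(\theta_C,\theta_C)$ is a product of matrix algebras indexed by pairs $(c,N)$. Let $e_c$ be the identity of the factor belonging to the class $c$. Only finitely many $e_c$ are nonzero on a given $P_yC$, because its endomorphism ring is finite dimensional. So $\sum_ce_c$ is a well defined transformation of degree zero. It has the same components as the identity, and hence equals it. Thus the image of any idempotent of degree zero is a direct sum of functors $\theta_{c,N}$. For the identity of $\theta_x$ this is the formula in (c).

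After forgetting the grading, a composition of translations through walls is of the form $\theta_C$ with $C$ perverse. Let $e$ be any idempotent endomorphism of $\theta_C$, with degree zero part $e_0$. The element
$$ee_0+(1-e)(1-e_0)$$
has degree zero part $1$, so it is invertible by (2). It conjugates $e_0$ to $e$. Hence every projective functor is a direct sum of functors $\theta_{c,N}$. The multiplicities are unique by the Krull–Remak–Schmidt–Azumaya theorem, applied to $\mathcal N$-bimodules. ∎

**Remark 3.5.** The construction shows that $\theta_{c,N}$ kills $L_u$ for $u\in J^I\setminus c$. The head of $\theta_{c,N}L_{y_c}$ contains $L_z$ as often as $N$ contains $B_z$. So $L_{y_c}$ takes over the role of the dominant Verma module.

## 4. Consequences and examples

**Corollary 4.1.** *Let $J$ be a two-sided cell.*

(a) *For $x\in J$, the functor $\theta_x$ is nonzero on $\mathcal O^I$ if and only if $J^I\ne\emptyset$.*

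(b) *For a Duflo involution $d$, the functor $\theta_d$ has exactly one indecomposable summand for each class in the left cell of $d$.*

(c) *If $J^I\neq\emptyset$, the following are equivalent:*

- *all $\theta_x$ with $x\in J$ are indecomposable;*
- *each left cell in $J$ contains just one class;*
- *$G_J=J^I\cap(J^I)^{-1}$.*

*In that case the $\theta_x$, $x\in J$, are pairwise nonisomorphic.*

(d) *If $G_J$ contains only Duflo involutions, the indecomposable projective functors belonging to $J$ are functors $\theta_{y,z}$ indexed by the pairs $y\sim_Rz$ in $J^I$, and*
$$\theta_x\cong\bigoplus_{y,z}\theta_{y,z}^{\oplus\gamma_{y,x}^z}.$$

*Proof.* We have $B_y\star B_x\ne0$ exactly when $y\sim_Lx^{-1}$. Together with (C1) this gives (a). Part (b) follows from $B_y\star B_d\cong B_y$ for $y\sim_Ld$.

In (c), the first condition implies the second by (b), and the second implies the third by the definition of $G_J$. Assume the third. If $y\sim_Lz$ lie in $J^I$, then $B_y$ is a summand of $(B_y\star B_z^\vee)\star B_z$, so $y\approx z$. Moreover, $A_c=B_y\star B_y^\vee$ for $y=y_c$. Hence
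$$\operatorname{Hom}_{A_c}(B_y\star B_y^\vee\star N,\,B_y\star C')=\operatorname{Hom}(B_y^\vee\star N,\,C').$$
Every $B_x$ with $x^{-1}\sim_Ly$ is a summand of some $B_y^\vee\star N$. So $\operatorname{Hom}^0(\theta_x,\theta_{x'})$ has dimension $\delta_{x,x'}$.

In (d), the classes are singletons by Lemma 3.2(b), and $A_{\{y\}}=B_d$ with $d\sim_Ry$. Its simple modules are the $B_z$ with $z\sim_Ry$. ∎

**Example 4.2.** Let $y\sim_Lz$ lie in different right cells, and suppose that $\operatorname{Ext}^1(L_y,L_z)\ne0$. By (1) and (C1), $L_z$ is not a composition factor of $\theta_dL_y$. So $\operatorname{Ext}^1(L_y,L_z)$ embeds into $\operatorname{Ext}^1(\theta_dL_y,L_z)$, and $y\to z$.

For $I=\emptyset$, the edges of the $W$-graph which generate the left preorder join elements with different left descent sets. Hence the classes are the left cells. By Corollary 4.1(c), the $\theta_x$ are exactly the indecomposable projective functors, as in [St2].

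**Proposition 4.3.** *Let $W$ be finite, with longest element $w_0$. Let $p_{w,u}$ be the value at $1$ of the Kazhdan–Lusztig polynomial of the pair $(w_0w,w_0u)$. For $y,z\in{}^IW$ in the left cell of a Duflo involution $d$, we have $y\to z$ if and only if*
$$\sum_{u,w\in W}(-1)^{\ell(u)}\,h_{u,d}^y(1)\,p_{w,u}\,p_{w,z}\ne0 .$$
*In particular, this condition does not depend on $I$.*

*Proof.* The minimal projective resolution of $\theta_dL_y$ is linear and starts with $P_y$. By the parity statement in (S1), $P_z$ occurs only in positions congruent to $\ell(y)+\ell(z)$ modulo $2$. So $y\to z$ if and only if the Euler form of $\mathcal O^I$ is nonzero on the pair $(\theta_dL_y,L_z)$.

Parabolic Verma modules are orthonormal for this form. Up to the factor $|W_I|$, it is therefore the restriction of the form for which ordinary Verma modules are orthonormal. Now use (1) and
$$[L_u]=\sum_w(-1)^{\ell(w)-\ell(u)}p_{w,u}[\Delta(w)].\qquad∎$$

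**Proposition 4.4.** *Let $W$ be arbitrary, and let $d$ be the longest element of a finite parabolic subgroup $W_K$. On*
$$X_K=\{u\in{}^IW\mid us<u\text{ for all }s\in K\}$$
*consider the equivalence relation generated by $[\Delta^I(u):L_{u'}]\ne0$. Its restriction to the left cell of $d$ is $\approx$.*

*Proof.* The element $d$ is a Duflo involution with $\mathbf a(d)=\ell(d)$. For $u\in X_K$, the product $B_uB_d$ is a sum of shifts of $B_u$, and the extreme shifts $\pm\ell(d)$ occur once. By (1), $L_uB_d\ne0$ exactly for $u\in X_K$, and its only composition factor indexed by $X_K$ is $L_u$. By Corollary 2.4(c) and adjunction, it has simple head and simple socle $L_u$.

Let $u\in X_K$. Since $[\Delta^I(u):L_u]=1$, a nonzero map $\Delta^I(u)\to L_{u'}B_d$ has $u'=u$ and has the socle as its image. So $\theta_d\Delta^I(u)$ has simple head. Each idempotent $e_c$ of $\theta_d$ therefore acts on it by a scalar. It acts by the same scalar on $\theta_dL_{u'}$ for every composition factor $L_{u'}$ of $\Delta^I(u)$. For $y\sim_Ld$, the scalar on $\theta_dL_y$ is $1$ exactly when $y\in c$. So equivalent elements of the left cell lie in the same class.

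Conversely, let $y\to z$ in this left cell. By adjunction, the minimal projective resolution of $\theta_dL_y$ contains only $P_u$ with $u\in X_K$. Since it is linear, it joins $P_z$ to $P_y$ by a chain of nonzero morphisms of degree one. Each of these gives a nonsplit extension of two simple modules, one of which is then a composition factor of the parabolic Verma module of the other. ∎

**Example 4.5.** Let $S=\{s,t\}$, where $st$ has order $m\in\{3,4,6,\infty\}$, and let $I=\{t\}$. Then ${}^IW=\{e,s,st,sts,\dots\}$. The parabolic Verma modules have at most two composition factors, indexed by consecutive elements. By Proposition 4.4, all classes are singletons.

The indecomposable projective functors are therefore the identity and the $\theta_{y,z}$ with $y,z\in{}^IW\setminus\{e\}$. We have
$$\theta_s\cong\bigoplus_{ys<y}\theta_{y,y}.$$
This sum has two terms in type $B_2$, three in type $G_2$, and infinitely many if $m=\infty$.

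**Theorem 4.6.** *Let $\mathfrak g=\widehat{\mathfrak{sl}}_n$ and $I=S\setminus\{s_0\}$. Let $J_0$ be the two-sided cell of maximal $\mathbf a$-value. The following is a complete and irredundant list of the indecomposable projective functors on $\mathcal O^I$:*

- *the $\theta_x$ with $x\notin J_0$;*
- *the $\theta_{y,z}$ with $y,z\in J_0^I$.*

*For $x\in J_0$, the functor $\theta_x$ decomposes as in Corollary 4.1(d).*

*Proof.* Each two-sided cell $J$ contains the longest element $d$ of some finite $W_K$, and $|K|=n-1$ exactly for $J=J_0$ [Sh]. Let $\Gamma$ be the left cell of $d$.

For $u,u'\in X_K$, the number $[\Delta^I(u):L_{u'}]$ is the value at $1$ of an antispherical Kazhdan–Lusztig polynomial. By [So1, §7] and [So2], these numbers are the multiplicities of Weyl modules in indecomposable tilting modules for quantum $\mathfrak{sl}_n$ at a root of unity of large prime order, in a linkage class with stabiliser $W_K$. So the relation of Proposition 4.4 is the block relation of the quantum group.

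By [Th], such a linkage class is a single block, unless it consists of Steinberg weights, in which case each weight is its own block. The latter case is $|K|=n-1$. Hence $\Gamma\cap{}^IW$ is one class if $J\ne J_0$, and consists of singleton classes if $J=J_0$.

The set $J^I$ is a single right cell [LX]. By [Xi], the Grothendieck ring of $\mathcal A_J$ is, as a based ring, the degree zero part of a $\mathbb Z$-graded matrix ring over the representation ring of a product $F$ of general linear groups. Thus, for a central subgroup $Z\subseteq F$, we can identify

- $J^I\cap(J^I)^{-1}$ with $\operatorname{Irr}(F/Z)$;
- $\Gamma\cap{}^IW$ with the irreducible representations of $F$ having a fixed character of $Z$.

By Lemma 3.2(b), $G_J=\operatorname{Irr}(F/H)$ for a closed normal subgroup $H\supseteq Z$. Fix $V\in\Gamma\cap{}^IW$.

If $J=J_0$, every $U\in G_J$ satisfies $V\subseteq U\otimes V$, and so occurs in $V\otimes V^*$. Then $F/H$ is finite and connected, hence trivial. Corollary 4.1(d) applies.

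If $J\ne J_0$, every $U'\in\operatorname{Irr}(F/Z)$ occurs in $U\otimes V\otimes V^*$ for some $U\in G_J$. The reductive group $H/Z$ therefore has only finitely many irreducible representations, so it is finite. As $F$ is connected and reductive, $H$ is central. It then acts trivially on $V\otimes V^*$, and hence on every $U'$. So $H=Z$, and Corollary 4.1(c) applies. ∎
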